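\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbf{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\rd}{\partial}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title{Second order similarity reductions of the\\
generalized Drinfel'd-Sokolov hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}
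\maketitle

\begin{abstract}
We classify the similarity reductions of generalized Drinfel'd-Sokolov
hierarchies that have order two for generic parameters and involve at
least two flows. The affine Lie algebra (twisted or not), the Heisenberg
subalgebra and the finite set of flows are arbitrary. There are exactly
fourteen cases, one of which is the modified Yajima-Oikawa equation.
Each case is equivalent to an explicit family of the second, fourth,
fifth or sixth Painlev\'e equation. We also show that only finitely many
affine Lie algebras occur in any given order, and we list the fourth
order reductions of untwisted type $A$.
\end{abstract}

\section{Introduction}

The Heisenberg subalgebras of an affine Lie algebra are labelled by
conjugacy classes $w$ in the finite Weyl group, or in a coset of it when
the algebra is twisted \cite{KP}. Each of them defines a generalized
Drinfel'd-Sokolov hierarchy \cite{DS,GHM}.

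T. Kikuchi, T. Ikeda and S. Kakei \cite{KIK} treated the class $(2,1)$ of
type $A_2^{(1)}$, which gives the modified Yajima-Oikawa equation. They
proved that its self-similar solutions are governed by a two-parameter
family of the fifth Painlev\'e equation. T. Suzuki \cite{S1} later
obtained all three parameters from this class. Other hierarchies leading
to Painlev\'e equations have been found one at a time
\cite{AS,Noumi,KK1,KK2,FS1,FS2}. The recent table in \cite{S2} contains
eight of them, seven of untwisted type $A$ and one of type $D_4^{(1)}$.
Our purpose is to find all of them.

We use the fifth Painlev\'e equation $P_{\rm V}$ in the form
\begin{equation}\label{PV}
\begin{aligned}
t\frac{dU}{dt}&=\frac t2(U^2-1)Y-(\kappa_1+\kappa_3)U+\kappa_1-\kappa_3,\\
t\frac{dY}{dt}&=-\frac t2(Y^2-1)U-(\kappa_0+\kappa_2)Y+\kappa_0-\kappa_2,
\end{aligned}
\end{equation}
where $\sum\kappa_i=1$. In the variables $q=(U+1)/2$, $p=t(Y-1)/2$ it has
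the usual Hamiltonian
$tH_{\rm V}=q(q-1)p(p+t)-(\kappa_1+\kappa_3)qp+\kappa_1p+\kappa_2tq$.
The sixth equation $P_{\rm VI}$, with exponents
$\theta_0,\theta_1,\theta_t,\theta_\infty$, is given by
\begin{equation}\label{PVI}
\begin{aligned}
t(t-1)H_{\rm VI}={}&q(q-1)(q-t)\Bigl\{p^2-\Bigl(\frac{\theta_0}{q}
+\frac{\theta_1}{q-1}+\frac{\theta_t-1}{q-t}\Bigr)p\Bigr\}\\
&+\frac14\bigl\{(\theta_0+\theta_1+\theta_t-1)^2-\theta_\infty^2\bigr\}q .
\end{aligned}
\end{equation}

A similarity reduction is specified by a finite-dimensional graded
subspace $V$ of the positive part of the Heisenberg subalgebra. This is
the space of flows that are switched on. Scaling uses up one flow, so we
assume $\dim V\ge2$. The \emph{order} is the dimension of the phase space
once the constant parameters are fixed generically and the torus symmetry
is divided out. Precise definitions are in Sect.\ref{sec:sim}.

\begin{thm}\label{main}
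Let the affine Lie algebra and its Heisenberg subalgebra be arbitrary,
and let $\dim V\ge2$. The similarity reduction has order two exactly in
the fourteen cases of the following table. In each case it is equivalent
to the Painlev\'e equation shown, whose parameters are subject only to
the relations shown.
\end{thm}

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{r|c|c|c|l}
 & type & $w$ & degrees of $V$ & equation\\ \hline
1 & $A_1^{(1)}$ & $(2)$ & $1/2,\ 3/2$ & $P_{\rm II}$\\
2 & $A_1^{(1)}$ & $(1,1)$ & $1,\ 2$ & $P_{\rm IV}$\\
3 & $A_2^{(1)}$ & $(3)$ & $1/3,\ 2/3$ & $P_{\rm IV}$\\
4 & $A_2^{(1)}$ & $(2,1)$ & $1/2,\ 1$ & $P_{\rm V}$\\
5 & $A_3^{(1)}$ & $(4)$ & $1/4,\ 1/2$ & $P_{\rm V}$\\
6 & $A_2^{(1)}$ & $(1,1,1)$ & $1,\ 1$ & $P_{\rm VI}$\\
7 & $A_3^{(1)}$ & $(2,2)$ & $1/2,\ 1/2$ & $P_{\rm VI}$\\
8 & $D_4^{(1)}$ & $w^2+1=0$ & $1/4,\ 1/4$ & $P_{\rm VI}$\\
9 & $A_5^{(2)}$ & $-(3,3)$ & $1/6,\ 1/6$ & $P_{\rm VI}$, $\theta_1=\theta_t$\\
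10 & $D_4^{(3)}$ & $w^2-w+1=0$ & $1/6,\ 1/6$ & $P_{\rm VI}$, $\theta_0=\theta_1=\theta_t$\\
11 & $C_2^{(1)}$ & $-1$ & $1/2,\ 1/2$ & $P_{\rm VI}$, $\theta_1=\theta_t$, $\theta_0=\theta_\infty$\\
12 & $A_2^{(2)}$ & $-1$ & $1/2,\ 1/2$ & $P_{\rm VI}$, $\theta_0=\theta_1=\theta_t=\theta_\infty$\\
13 & $A_3^{(2)}$ & $-(3,1)$ & $1/6,\ 1/2$ & $P_{\rm V}$, $\kappa_1=\kappa_3$\\
14 & $A_3^{(2)}$ & $-1$ or $-(2,1,1)$ & $1/2,\ 1/2$ & $P_{\rm VI}$, $\theta_1=\theta_t$
\end{tabular}
\end{center}

Here a partition stands for a permutation of that cycle type. In rows
1--13, $V$ is the whole Heisenberg subalgebra in the listed degrees. In
row 14 it consists of the traceless matrices
$z^{1/2}\,{\rm diag}(u_1,u_1,u_3,u_4)$.

Rows 1--8 are the known cases. For six of them we rely on the literature,
where the Lax equation \eqref{lax} below is shown to give the stated
equation with all its parameters. These are row 1 \cite{AS,FN}, row 2
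\cite{JM,KK1}, rows 3 and 5 \cite{Noumi}, row 6 \cite{Har,KK2} and row 7
\cite[Theorem 6.1]{FS2}. Row 4 \cite{KIK,S1} and row 8 \cite{FS1} are
derived again below. Row 12 is the Euler top of three-dimensional
Frobenius manifolds, whose relation to $P_{\rm VI}$ is well known
\cite{Dub}. The families of $P_{\rm VI}$ in rows 9--12 were singled out by
Y. Sasano \cite{Sas} through their B\"acklund transformations, but were
not derived there from a hierarchy. As far as we know, the completeness
of the table and the reductions in rows 9, 10, 11, 13 and 14 are new.

Sect.\ref{sec:pre} fixes the notation. In Sect.\ref{sec:sim} we define the
reductions and compute their order, and in Sect.\ref{sec:grad} we show
that they do not depend on the gradation. The table is proved to be
complete in Sect.\ref{sec:class}. The equations are identified in
Sect.\ref{sec:V} and Sect.\ref{sec:VI}, which finishes the proof of
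Theorem \ref{main}. Sect.\ref{sec:high} deals with higher orders.

\section{Preliminaries on affine Lie algebras}\label{sec:pre}

Let $\g$ be a complex simple Lie algebra of type $X_N$. Let $\sigma$ be an
automorphism of finite order, and $r$ its order modulo inner
automorphisms. For $\nu\in\mathbf Q$ put
$\g_\nu=\ker(\sigma-e^{2\pi i\nu})$, with the same notation for
$\sigma$-stable subspaces. Set
$$
\cL=\bigoplus_{\nu}z^\nu\g_\nu,\qquad D=z\frac{d}{dz},\qquad \ell=\rk\g_0 .
$$
Then $\cL$ is the derived affine Lie algebra of type $X_N^{(r)}$ modulo its
center. Its Chevalley generators $e_0,\dots,e_\ell$ have non-negative
degrees, the null root has degree $1/r$, and every such gradation arises
in this way \cite[Ch.~8]{Kac}. We write $\widehat\cL$ for the completion in
negative powers of $z$, and $G_{<0}=\exp\widehat\cL_{<0}$.

A $\sigma$-stable Cartan subalgebra $\ft$, with root system $\Phi$, gives
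the Heisenberg subalgebra $\s=\bigoplus z^\nu\ft_\nu$ of class
$w=\sigma|_\ft$. Let $Q=\sum z^\nu x_\nu$ be a nonzero element of
$\s_{>0}$, and let $\fl\subset\g$ be the common centralizer of the $x_\nu$.
With the convention $\deg0=0$ we define
\begin{equation}\label{d}
\Irr(Q)=\sum_{\alpha\in\Phi}\deg\alpha(Q),\quad k(Q)=\rk\fl_0,\quad
d(Q)=\Irr(Q)-\ell-k(Q).
\end{equation}

Fix a Cartan subalgebra $\fa$ of $\fl_0$, and let $\bT$ be the
corresponding torus. Let $L$ be the centralizer of the $x_\nu$ in the
adjoint group; it is connected. We use the standard fact that every
semisimple element of $L\sigma$ is $L$-conjugate to an element of
$\bT\sigma$ (cf.\ \cite[Ch.~4, \S4]{OV}).

\section{Similarity reduction}\label{sec:sim}

We work with the dressing form of the hierarchy, as in \cite{FS2,S2}. The
flow of $\Lambda\in\s_{>0}$ acts on $W\in G_{<0}$ by
$$
\rd_\Lambda W=B_\Lambda W-W\Lambda,\qquad B_\Lambda=(W\Lambda W^{-1})_{\ge0}.
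$$
Let $V\subset\s_{>0}$ be a nonzero finite-dimensional graded subspace. We
collect the times in an element $T\in V$, so that $\rd_\Lambda T=\Lambda$,
and put $Q=D(T)$. We take $T$ generic; then $\fl$ is the centralizer of
$V$. Choose a constant $\rho\in\fa$ at which no nonzero weight of $\fa$ in
$\fl$ takes a rational value. This is no restriction when $\fl=\ft$. The
similarity condition is
\begin{equation}\label{sim}
W(D-\rho-Q)W^{-1}=D-M,\qquad M\in\cL_{\ge0}.
\end{equation}
The operators $D-\rho-Q$ and $\rd_\Lambda-\Lambda$ commute for
$\Lambda\in V$. Hence the flows preserve \eqref{sim} and give the Lax
equations
\begin{equation}\label{lax}
\rd_\Lambda M=D(B_\Lambda)+[B_\Lambda,M]\qquad(\Lambda\in V).
\end{equation}
For $\Lambda=Q$ we have $B_\Lambda=M-\rho$, and the flow is the linear
scaling $\rd_QM=D(M)-[\rho,M]$. So there are $\dim V-1$ essential times.

Let $\cO$ be the set of all $M$ occurring in \eqref{sim} for given $T$ and
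$\rho$. The $\ell$ basic invariant polynomials of the component
$M_0\in\g_0$ are first integrals of \eqref{lax}. They define a map
$\chi:\cO\to\C^\ell$. The torus $\bT$ acts on $\cO$, preserves $\chi$ and
commutes with the flows.

The \emph{reduced system} is the system induced on the rational quotient
by $\bT$ of a component of a generic fiber of $\chi$. Its \emph{order} is
the dimension of this quotient, and its \emph{parameters} are $\rho$ and
$\chi$. Two systems are called \emph{equivalent} if they are related by a
birational change of the dependent variables, with algebraic dependence
on the times and the parameters.

\begin{thm}\label{order}
The set $\cO$ is an irreducible variety of dimension $\Irr(Q)$. The generic
stabilizer in $\bT$ is finite, and $\chi$ is dominant. Consequently the
order equals $d(Q)$, and $d(Q)\ge0$ for every nonzero $Q\in\s_{>0}$.
\end{thm}

This is the value predicted by the index of rigidity of the connection
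$D-M$ \cite{FG}; see \cite{BBMY} for the related moduli spaces when $Q$ is
homogeneous and regular. We give a direct proof.

\begin{proof}
For $\mu>0$ let $\g^\mu$ be the sum of the root spaces with
$\deg\alpha(Q)=\mu$. The decomposition $\g=\fl\oplus\bigoplus\g^\mu$ is
stable under $\sigma$ and $\fl$. On series with values in $\g^\mu$, both
$\ad(\rho+Q)$ and $\ad(\rho+Q)-D$ have the invertible leading term
$\ad(z^\mu x_\mu)$. On $z^\nu\fl_\nu$ the second operator is
$\ad\rho-\nu$, which is invertible for $\nu\ne0$. It follows that the
centralizer of $D-\rho-Q$ in $\widehat\cL$ is $\fa$. It also follows, by
removing terms degree by degree, that every operator in
$D-\rho-Q+\widehat\cL_{<0}$ is conjugate to $D-\rho-Q$ by a unique element
of $G_{<0}$.

Therefore $\cO$ is the $G_{<0}$-orbit of $\rho+Q$ in
$\widehat\cL/\widehat\cL_{<0}$, and the coefficients of $W$ are regular
functions on it. The tangent space at $\rho+Q$ is
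\begin{equation}\label{tan}
\bigoplus_{\mu>0}\ \bigoplus_{0\le\nu<\mu}z^\nu\g^\mu_\nu .
\end{equation}
The function $\nu\mapsto\dim\g^\mu_\nu$ has the periods $1$ and $\mu$, the
latter by $\ad x_\mu$. So the inner sum has dimension $\mu\dim\g^\mu$, and
$\dim\cO=\Irr(Q)$.

The generic stabilizer of a torus action is its kernel. Suppose that
$h\in\fa$ acts trivially on $\cO$, and hence on \eqref{tan}. Since $h$
commutes with $x_\mu$, it acts trivially on every $\g^\mu$. These spaces
generate a nonzero ideal of $\g$, so $h=0$.

Now take $M\in\cO$ with finite stabilizer. Let $y\in\g_0$ be orthogonal to
$[\g_0,M_0]$ and to $[X,M]_0$ for all $X\in\cL_{<0}$. Then $[y,M]=0$, so
$W^{-1}yW$ commutes with $D-\rho-Q$ and lies in $\fa$. Its component of
degree zero is $y$. Thus $y\in\fa$ stabilizes $M$, and $y=0$. This shows
that the conjugates of the elements $M_0$ are dense in $\g_0$, so $\chi$ is
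dominant.

For the last assertion, take for $V$ the span of the homogeneous
components of $Q$.
\end{proof}

\section{Change of gradation}\label{sec:grad}

The same space $V$ can be compatible with several automorphisms $\sigma$.
The next lemma allows us to use whichever is convenient.

\begin{lem}\label{grad}
Let $\sigma$ and $\sigma'$ differ by an inner automorphism, and suppose
that $V$ lies in a Heisenberg subalgebra for each of them. Then the two
reduced systems are equivalent after a change of parameters.
\end{lem}

\begin{proof}
We have $\sigma'\in L\sigma$. So we may assume
$\sigma'=e^{2\pi i\ad h}\sigma$, where $h\in\fa$ has rational eigenvalues.
Conjugation by $z^h$ identifies the two loop algebras and fixes $V$. Under
this identification $D$ and $\rho$ are replaced by $D+\ad h$ and $\rho+h$.
The splitting $\cL_{<0}\oplus\cL_{\ge0}$ defined by $D+\ep\ad h$ changes at
only finitely many $\ep\in[0,1]$, all rational. It is therefore enough to
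compare $\ep=0$ with a small rational $\ep\neq0$, which we mark by a prime.

We have $\cL'_{<0}=\cL_{<0}\oplus\mathfrak u$ and
$\cL'_{\ge0}=\mathfrak p\oplus\cL_{>0}$. Here $\mathfrak p\subset\g_0$ is a
parabolic subalgebra with Levi factor $\g_0'$, and $\mathfrak u$ is the
opposite nilradical. Write $W'=uW$ with $u\in\exp\mathfrak u$ and
$W\in G_{<0}$. Then $W'$ satisfies the similarity condition if and only if
$W$ does and $uM_0u^{-1}\in\mathfrak p$. This gives a $\bT$-equivariant map
$\cO'\to\cO$. It respects the flows, because these are characterized by
$(\rd_\Lambda W)W^{-1}+W\Lambda W^{-1}\in\cL_{\ge0}$, and
$\cL'_{\ge0}\subset\cL_{\ge0}$.

Since $\chi'$ is dominant, $M_0$ is regular semisimple on a generic fiber
of $\chi'$. The value of $\chi'$ then determines $u^{-1}\mathfrak pu$ among
the conjugates of $\mathfrak p$ containing $M_0$, and hence determines $u$.
So the map is generically finite, and it is injective on generic fibers
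of $\chi'$. The varieties $\cO$ and $\cO'$ are irreducible of the same
dimension, so the map is dominant. It therefore sends the components of
generic fibers of $\chi'$ birationally onto those of $\chi$.
\end{proof}

\section{Classification}\label{sec:class}

Let $z^\nu x$ be the leading term of $Q$, with $\nu=p/m$ in lowest terms.
Let $\fm$ be the centralizer of $x$ and $\Phi_x$ its root system. Put
$$
I=|\Phi\setminus\Phi_x|/m,\qquad k_0=\rk\fm_0,\qquad
d_0=d(z^\nu x)=pI-\ell-k_0 .
$$
Choose one simple ideal $\g^{(j)}$ of $\fm$ in each $\sigma$-orbit, and let
$n_j$ be the length of that orbit. We call $(\g^{(j)},\sigma^{n_j})$ a
\emph{factor}, and write $\ell_j$ for the rank of its fixed subalgebra.
Project $Q$ to $\g^{(j)}$ and multiply all degrees by $n_j$. The result is
an element $Q_j$ of a Heisenberg subalgebra of the factor, with
$\deg Q_j<n_j\nu$.

\begin{lem}\label{rec}
The number $I$ is an integer, and
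$$
d(Q)=d_0+\sum_{Q_j\ne0}\bigl(d(Q_j)+2\ell_j\bigr),\qquad
I\ge\ell+k_0,\qquad d_0\ge(p-1)I .
$$
\end{lem}

\begin{proof}
The equality follows from $\Irr(Q)=pI+\sum\Irr(Q_j)$ and
$k(Q)=k_0-\sum(\ell_j-k(Q_j))$. The roots and $w$ are defined over
$\mathbf Q$. By Galois conjugation there is thus an $x'\in\ft_{1/m}$ with
centralizer $\fm$. Theorem \ref{order} for $z^{1/m}x'$ shows that $I$ is an
integer and that $I\ge\ell+k_0$. The last inequality follows.
\end{proof}

\begin{thm}\label{list}
Let $\dim V\ge2$, and let $Q\in V$ be generic. Then $d(Q)=2$ exactly in the
fourteen cases of Theorem \ref{main}.
\end{thm}

\begin{proof}
Formula \eqref{d} gives $d(Q)=2$ in each row. Conversely, assume $d(Q)=2$.

\medskip\noindent\emph{Step 1: $p\ge2$.}
Lemma \ref{rec} gives $\ell\le I\le2$. If $\ell=2$, then $p=I=2$ and
$k_0=0$. Hence $x$ is regular and $|\Phi|=2m$ with $m$ odd. The types with
$\ell=2$ are $A_2^{(1)}$, $C_2^{(1)}$, $G_2^{(1)}$, $A_3^{(2)}$,
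$A_4^{(2)}$, $D_4^{(3)}$, with $|\Phi|=6,8,12,12,20,24$. Only row 3
remains. The type $A_1^{(1)}$ gives rows 1 and 2. For $A_2^{(2)}$ we have
$m\in\{1,2,6\}$ and $|\Phi\setminus\Phi_x|\ge4$, so that $(p-1)I\ge4$.

\medskip\noindent\emph{Step 2: $p=1$.}
The types with $\ell=1$ are $A_1^{(1)}$ and $A_2^{(2)}$. The least possible
degrees for them are $1/2$ and $1/6$. By Lemma \ref{rec}, one of the
following holds.
\begin{itemize}
\item[(a)] $d_0=0$, and exactly one $Q_j$ is nonzero. Its factor is of type
$A_1^{(1)}$ with $2n_j>m$, or of type $A_2^{(2)}$ with $6n_j>m$.
\item[(b)] $d_0=2$, and the coefficients of $V$ are central in $\fm$.
\end{itemize}
If $r$ divides $m$, then $w^m$ is an element of the Weyl group fixing $x$,
so it acts trivially on the center of $\fm$. In that situation (b) forces
$V$ to be homogeneous of degree $1/m$.

\medskip\noindent\emph{Step 3: classical types.}
Let $r\le2$, and let $\g$ be $\fsl_N$, $\fsp_N$ $(N\ge4)$ or $\fso_N$
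$(N\ge7)$. Put $\epsilon=0,1,-1$ respectively. The spectrum of $x$ on
$\C^N$ is invariant under the $n$-th roots of unity, with $n$ as in the
table below. Let the nonzero eigenvalues form $s$ orbits, of
multiplicities $a_1,\dots,a_s$, and let $b$ be the multiplicity of zero. If
$n=1$, we first add a scalar to $x$ so that $b\ge a_i$ for all $i$. Since
$x$ is generic, the component of $V$ of degree $1/m$ has dimension at most
$s$. Put
$$
a=\sum a_i,\qquad E=2\sum_{i<j}a_ia_j,\qquad R=(n-1)a^2+2ab+E .
$$
Then $N=na+b$. The number $|\Phi\setminus\Phi_x|$ is $nR$ for $\fsl_N$ and
$n(R+\epsilon a)/2$ otherwise. We obtain the following values.
\begin{center}
\renewcommand{\arraystretch}{1.2}\small
\begin{tabular}{c|l|c|c|l}
 & & $n$ & $I$ & $\ell+k_0$\\ \hline
(i) & $A^{(1)}$ & $m$ & $R$ & $N+a+b-2$\\
(ii) & $A^{(2)}$, $m\equiv2\bmod4$ & $m/2$ & $R/2$ &
 $\lfloor N/2\rfloor+\lfloor b/2\rfloor+\sum\lfloor a_i/2\rfloor$\\
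(iii) & $\fsp,\fso$, $m$ even & $m$ & $(R+\epsilon a)/2$ &
 $(N+b)/2-\tau+\sum\lfloor a_i/2\rfloor$\\
(iv) & $A^{(2)}$, $m\equiv0\bmod4$ & $m$ & $R$ & $\le(N+b)/2+a$\\
(v) & $A^{(2)}$, $m$ odd & $2m$ & $2R$ & $\le(N+b)/2+a$\\
(vi) & $\fsp,\fso$, $m$ odd & $2m$ & $R+\epsilon a$ & $\le(N+b)/2+a$
\end{tabular}
\end{center}
For the last column, note that $\fm$ is built from a classical algebra of
size $b$ and, for each $i$, copies of $\mathfrak{gl}_{a_i}$ permuted
cyclically by $\sigma$. In (ii) and (iii) there are $m/2$ copies. The return
map is then $X\mapsto-{}^tX$ up to an inner automorphism, and it
contributes $\lfloor a_i/2\rfloor$ to $k_0$. In the other cases the return
map is inner and contributes $a_i$. The number $\tau\ge0$ is the amount by
which $\ell$ and the contribution of the block of size $b$ together fall
short of $(N+b)/2$. It vanishes for $\fsp_N$.

Set
$$
\Delta=R-N-a-b+2=(a-1)\bigl((n-1)a+2b-2\bigr)+E .
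$$
We use two consequences of this expression.
\begin{itemize}
\item $\Delta\ge0$, with equality only if $a=1$ or $(n;a_i;b)=(2;2;0)$.
\item If $s\ge2$, then either $(a_i)=(1,1)$ and $\Delta=2(n+b-1)$, or
$a\ge3$ and $\Delta\ge6$.
\end{itemize}
In cases (i)--(iv) $r$ divides $m$, so (b) requires $s\ge2$.

(i) Here $d_0=\Delta$. The factor $\fsl_b$ has $n_j=1$, and $\fsl_{a_i}$ has
$n_j=m$. So (a) gives $(n;a_i;b)=(1;1;2)$ or $(2;2;0)$, with
$\deg Q_j=1/2$. These are rows 4 and 5. Case (b) gives $(a_i)=(1,1)$ and
$n+b=2$. These are rows 6 and 7.

(ii) Here $2d_0=\Delta-2+o$, where $o$ is the number of odd terms among
$a_1,\dots,a_s,b,N$. Note that $o$ is even. All factors have $2n_j\le m$, so
(a) requires a factor $\fsl_3$. Then $o\ge2$ and $\Delta=0$. Hence $a=1$,
$b=3$, $m=2$ and $\deg Q_j=1/6$, which is row 13. In case (b) we have
$\Delta+o=6$. If $o=0$ then $E\ge8$, which is impossible. So $\Delta<6$ and
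$(a_i)=(1,1)$. The solutions are $(n,b)=(3,0),(1,1),(1,2)$, which are rows
9, 12 and 14.

(iii) Here $2d_0=\Delta-2+\epsilon a+o+2\tau$, where $o$ now counts the odd
$a_i$. Suppose first that $s\ge2$ and $a\ge3$. Then $\Delta\ge6$ for
$\fsp_N$, and $\Delta\ge a+7$ for $\fso_N$ because $N\ge7$. In both cases
$d_0>2$.

Case (a) needs some $a_i=3$, and hence $a=3$ by what we have just seen, or
else $\g=\fso_N$, $b=4$, $m=2$ and hence $a\ge2$. For $\fsp_N$ this gives
$d_0>0$ at once. For $\fso_N$ it gives $\Delta>a+2$, and again $d_0>0$. So
(a) does not occur. In case (b) we have $(a_i)=(1,1)$ and
$d_0=n+b-1+\epsilon+\tau$. The solutions are $(n,b)=(2,0)$ for $\fsp_N$ and
$(n,b,\tau)=(4,0,0)$ for $\fso_N$. These are rows 11 and 8.

In the remaining cases we have
\begin{equation}\label{f}
d_0\ge f:=(n-1)a^2-(n/2+1-\epsilon)a+(2a-1)b+E .
\end{equation}

(iv) If $a\ge2$, then $f\ge6$. If $a=1$, then $s=1$, and $f=n/2-2+b$ can
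vanish only when $\fm$ is abelian. So neither (a) nor (b) occurs.

(v) Here $d_0\ge f+R\ge3$, since $N\ge3$.

(vi) The lower bounds on $N$ give $f>0$, which excludes (a). If $s\ge2$
they give $f\ge3$. So (b) requires an inhomogeneous $V$, and therefore
$r=2$ and $\g=\fso_N$. The eigenvalues of $w$ on the center of $\fm$ are
$m$-th roots of unity or $-1$. A lower central term thus forces $m=1$, and
then again $f\ge3$.

\medskip\noindent\emph{Step 4: exceptional types and $D_4^{(3)}$.}
Since $\dim V\ge2$, the center of $\fl$ contains a second eigenvector of
$w$, whose eigenvalue has some order $m'\ge m$. Let $\phi$ be Euler's
function, and put $c=\rk\g-\phi(m)-\phi(m')$. By Galois conjugation,
$$
c\ge0,\qquad \rk\Phi_x\le\rk\g-\phi(m),\qquad k(Q)\le c\ \text{ if }m\ge2 .
$$
In particular $m\le6$, except that $m=8,10,12$ is allowed for $E_8$. In case
(b) we have $\rk\Phi_x\le c$. In case (a), $\Phi_x$ has a component $A_1$ or
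$A_2$, and $\Irr(Q)\ge I+1$.

We bound $|\Phi_x|$ by the largest parabolic subsystem of the permitted
rank, and we use $k(Q)\le\ell$ when $m\le2$. Each entry below is a lower
bound for $\Irr(Q)$, followed by an upper bound for $\ell+k(Q)$.
\begin{center}
\begin{tabular}{c|cccc}
$\g$ & $E_8$ & $E_7$ & $E_6$ & $F_4$\\ \hline
$m\le2$ & $57,\ 16$ & $27,\ 14$ & $16,\ 12$ & $15,\ 8$\\
$3\le m\le6$ & $28,\ 12$ & $15,\ 10$ & $11,\ 8$ & $7,\ 4$\\
$m=8,10,12$ & $18,\ 8$ & & &
\end{tabular}
\end{center}
Only the entry $11$ uses the alternatives of Step 2. In case (a) we have
$|\Phi_x|\le14$, so $I\ge10$ and $\Irr(Q)\ge11$. In case (b) we have
$|\Phi_x|\le6$, so $I\ge11$. Thus $d(Q)\ge3$ throughout the table.

For $G_2$ we have $m\le2$. Then $d(Q)\ge10-4$ if $m=1$, and $d(Q)\ge5-2$ if
$m=2$.

For $D_4^{(3)}$, both (a) and (b) give $|\Phi_x|\le6$, so $\Irr(Q)\ge18/m$.
This excludes $m\le2$. For $m\ge3$ we have $m,m'\in\{3,4,6\}$ and $k(Q)=0$.
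Hence $\Irr(Q)=4$ and $m=m'=6$, which is row 10.
\end{proof}

\section{Reduction to the fifth Painlev\'e equation}\label{sec:V}

We begin with row 4, in the notation of \cite[Sect.~4--6]{KIK}. Put
$4\rho=c\,{\rm diag}(1,-2,1)$. This term is added to the Lax matrix of
\cite{KIK}. The compatibility equations and the relations $u_1=qr$,
$g=2x$, $f_0=2x-3qr$ are unchanged. The middle diagonal entry of the matrix
now gives
$$
C:=qf_1+rf_2-2xqr=\frac{\alpha_2-\alpha_1}{3}+2c .
$$
With $v=u_0-u_2$ and $P=f_1/r$, the compatibility equations yield
\begin{gather*}
f_0'=-f_0v-\alpha_0,\qquad P'=P\Bigl(v+\frac{f_0-P}{3}\Bigr)-\alpha_1,\\
2xv=2qr(P-x)-C-\alpha_0-2 .
\end{gather*}
The functions $f_0$ and $P$ are coordinates on the quotient by $\bT$. The
substitution $P=x(1-U)$, $f_0=x(1+Y)$, $t=x^2/3$ turns these equations into
\eqref{PV} with
$$
(\kappa_0,\kappa_1,\kappa_2,\kappa_3)
=\tfrac14(-\alpha_0,\ C-\alpha_2,\ -C,\ -\alpha_1).
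$$
The family of \cite{KIK} is the case $c=0$.

Next we treat row 13. Here $\s$ is the principal Heisenberg subalgebra of
$A_3^{(2)}=D_3^{(2)}$. The generators $e_0,e_1,e_2$ have degree $1/6$, the
null root is $\alpha_0+\alpha_1+\alpha_2$, and
$$
[e_0,e_2]=0,\qquad(\ad e_i)^3e_1=(\ad e_1)^2e_i=0\quad(i=0,2).
$$
Write $e_{i1}=[e_i,e_1]$ and $e_{ij1}=[e_i,e_{j1}]$. The space $V$ is
spanned by the commuting elements
$$
\Lambda_1=e_0+e_1+e_2,\qquad\Lambda_3=e_{001}-e_{021}+e_{221}.
$$
Take $T=x\Lambda_1+\frac13\Lambda_3$, and write
$$
6M=6M_0+\sum\varphi_ie_i+\psi_0e_{01}+\psi_2e_{21}+\Lambda_3,\qquad
B_{\Lambda_1}=u+\Lambda_1 .
$$
Put $u_i=\alpha_i(u)$, $v=u_0-u_2$ and $\beta_i=1-6\alpha_i(M_0)$. Then
$\sum u_i=0$, and the $\beta_i$ are constants with sum $3$.

For the negative Chevalley generators $f_j$ we have
$[f_j,\Lambda_3]\in\C(e_{01}-e_{21})$ and
$[f_j,e_{01}-e_{21}]\in\C e_1+\C(e_0-e_2)$. Hence
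$\varphi_0+\varphi_2=2x$ on $\cO$. The top component of \eqref{lax} gives
$\psi_2=-\psi_0=v$. The lower components give
$$
-v'=u_2v+\varphi_1-\varphi_0,\qquad v'=-u_0v+\varphi_1-\varphi_2,\qquad
\varphi_i'=u_i\varphi_i+\beta_i .
$$
Thus $\varphi_1=x+v^2/2$, and $v$ and $y=\varphi_0-\varphi_2$ are
coordinates on the fiber of $\chi$. The relation $\varphi_0'+\varphi_2'=2$
determines $u_1$, and we obtain
$$
2v'=u_1v+y,\qquad y'=-\frac{u_1y}{2}+xv+\beta_0-\beta_2,\qquad
2xu_1=vy+2(1-\beta_1).
$$
Now put $v=\sqrt{-2x}\,U$, $y=2xY$ and $t=\frac23x\sqrt{-2x}$. The result is
\eqref{PV} with
$$
\kappa_0=\frac{\beta_0}{3},\qquad\kappa_1=\kappa_3=\frac{\beta_1}{6},\qquad
\kappa_2=\frac{\beta_2}{3}.
$$

\section{Reduction to the sixth Painlev\'e equation}\label{sec:VI}

Rows 8--12 can be treated together. In each of them the Dynkin diagram has
a node $*$ of label $2$, joined to $s$ mutually non-adjacent nodes of label
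$1$. The numbers $k_j=-\langle\alpha_j,\alpha_*^\vee\rangle$ attached to
these $s$ nodes run through the five partitions of $4$:
$$
\begin{array}{c|ccccc}
 & D_4^{(1)} & A_5^{(2)} & D_4^{(3)} & C_2^{(1)} & A_2^{(2)}\\ \hline
(k_j) & (1,1,1,1) & (2,1,1) & (3,1) & (2,2) & (4)
\end{array}
$$
Give $e_*$ degree $0$ and the other generators degree $1/m$, where $m=rs$.
Then $\g_0=\fsl_2\oplus\C^{s-1}$. By \cite[Prop.~8.6]{Kac}, $\g_{1/m}$ is the
space of tuples $(P_1,\dots,P_s)$ of polynomials in a variable $x$ with
$\deg P_j\le k_j$. We write an element of $\g_0$ as $(a,\mu)$, where $a(x)$
has degree at most two and $\sum\mu_j=0$. It acts by
$$
P_j\longmapsto aP_j'-\frac{k_j}{2}a'P_j+\mu_jP_j .
$$

We have $\dim\g_{1/m}-\dim\g_0=2$. By Vinberg's theory \cite{Vin}, a maximal
space $\fc\subset\g_{1/m}$ of commuting semisimple elements therefore has
dimension at least two. An eigenvalue $e^{2\pi i/m}$ of this multiplicity
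forces $w$ to be as in the table. So $\dim\fc=2$, and by Lemma \ref{grad} we
may use this gradation, with $V=z^{1/m}\fc$. A generic $\Lambda\in\fc$ is
regular, and
\begin{equation}\label{split}
\g_{1/m}=\fc\oplus[\g_0,\Lambda].
\end{equation}
Hence the conjugates of $\fc$ are dense in $\g_{1/m}$. For generic
$\Lambda=(P_j)$ the binary quartic $\prod P_j$ thus has four distinct roots
$c_1,\dots,c_4$. We choose $x$ so that they are finite.

\begin{thm}\label{quartic}
In rows $8$--$12$ the reduced system is equivalent to $P_{\rm VI}$, whose
singular points $0,1,t,\infty$ are the roots of $\prod P_j$ up to a M\"obius
transformation. Roots of the same $P_j$ carry equal exponents, and there is
no other relation among the exponents.
\end{thm}

\begin{proof}
Let $T=z^{1/m}\Lambda$ move along a curve transversal to the scaling, and
denote the derivative by a dot. Write $W=\exp(z^{-1/m}X+\cdots)$. Put
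$A=mM_0=[X,\Lambda]$ and $B=[X,\dot\Lambda]$. Then $A$ ranges over $\g_0$,
and
\begin{equation}\label{top}
\dot A=[B,A],\qquad[B,\Lambda]=[A,\dot\Lambda].
\end{equation}
The map $A\mapsto B$ is the restriction of the operator that acts on each
root space by $\alpha(\dot\Lambda)/\alpha(\Lambda)$. It is therefore
symmetric for the Killing form.

Write $A=(a,\mu)$, and let $b$ be the $\fsl_2$-part of $B$. The first
equation of \eqref{top} says that $\mu$ is constant and $\dot a=ba'-ab'$.
Evaluate the second at a root $c_i$ of $P_j$, using
$\dot P_j(c_i)=-\dot c_iP_j'(c_i)$. We get
\begin{equation}\label{root}
b(c_i)=\Bigl(\frac{k_j}{2}a'(c_i)-\mu_j\Bigr)\dot c_i
\qquad\text{whenever }a(c_i)=0 .
\end{equation}

Let $b_0(x)$ be the value of $b$ for $A=(0,\mu)$, and $K(x,y)$ its value for
$A=((x-y)^2,0)$. The Killing product of $b$ with $(x-y)^2$ is a constant
multiple of $b(y)$. Hence $K(x,y)=K(y,x)$. Put $F(x)=-\frac12K(x,x)$. On the
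diagonal we then have
\begin{equation}\label{diag}
K_x=K_y=-F',\qquad K_{xx}+K_{xy}=-F'',\qquad K_{xxy}=-\tfrac13F'''.
\end{equation}
Apply \eqref{root} to $((x-c_i)^2,0)$, to $(x-c_i,0)$ and to $(0,\mu)$. This
gives $F'(c_i)=k_j\dot c_i$ and
\begin{equation}\label{cov}
F(c_i)=0,\qquad b_0(c_i)+\dot c_i=\lambda_iF'(c_i),\qquad
\lambda_i:=\frac{1-\mu_j}{k_j}.
\end{equation}
Note that $\sum\lambda_i=s$. Also $F\ne0$. Otherwise all $\dot c_i$ would
vanish, so that $\dot\Lambda\in\C\Lambda+[\g_0,\Lambda]$, and \eqref{split}
would give $\dot\Lambda\in\C\Lambda$.

Write $a=p(x-q)^2+\eta(x-q)$. Then $\eta$ is constant, and $(q,p)$ are
birational coordinates on the fiber of $\chi$. The equation for $a$ becomes
$$
\dot q=-b(q),\qquad\dot p=pb'(q)-\frac\eta2b'',\qquad
b=b_0+pK(x,q)-\frac\eta2K_y(x,q).
$$
By \eqref{diag} this is the Hamiltonian system with
\begin{equation}\label{H}
H=F(q)p^2-\Bigl(\frac\eta2F'(q)+b_0(q)\Bigr)p+\frac\eta2b_0'(q)
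+\frac{\eta^2}{12}F''(q).
\end{equation}

Now apply the time-dependent M\"obius transformation that sends the roots
to $0,1,t,\infty$. Under it $a$ transforms as a vector field, and $F$ as the
square of one. The field $b_0$ acquires an additional quadratic term, in
such a way that $b_0(c_i)+\dot c_i$ transforms as a tangent vector. So
\eqref{cov} and \eqref{H} remain valid in the new coordinate. Label the
$\lambda_i$ by the points $0,1,t,\infty$. Then \eqref{cov} gives
$$
F=\gamma\,x(x-1)(x-t),\qquad
b_0=F\sum_{c=0,1,t}\frac{\lambda_c}{x-c}-\dot t\,\frac{x(x-1)}{t(t-1)}
$$
with $\gamma\neq0$. At $\infty$ it says that the coefficient of $x^2$ in
$b_0$ is $-\gamma\lambda_\infty$. Hence $\dot t=s\gamma\,t(t-1)\ne0$, and we
may take $t$ as the time.

The Hamiltonian for the pair $(q,p/s)$ is $H/s$. Substituting $F$ and $b_0$
in \eqref{H}, we find that it equals \eqref{PVI} up to a function of $t$,
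with
$$
\theta_c=\frac1s\Bigl(\lambda_c+\frac\eta2\Bigr)\qquad(c=0,1,t,\infty).
$$
This value depends only on the polynomial $P_j$ to which the root belongs.
The map from $(\mu,\eta)$ to these $s$ values is an affine bijection.
\end{proof}

\noindent\textbf{Remark.}
The equation $\dot a=ba'-ab'$ has the form of a non-autonomous
Zhukovsky-Volterra gyrostat. Such a form of $P_{\rm VI}$, with elliptic
coefficients, is due to A. Levin, M. Olshanetsky and A. Zotov \cite{LOZ}.

\medskip
It remains to treat row 14. By Lemma \ref{grad} we may take
$\sigma(X)=-{}^tX$ on $\fsl_4$ and
$T=z^{1/2}\,{\rm diag}(u_1,u_2,u_3,u_4)$ with $u_1=u_2$. The matrix
$A=2M_0\in\fso_4$ has a constant entry $A_{12}=i\varrho$, which is given by
$\rho$. It satisfies $\dot A=[B,A]$, where $B_{12}=0$ and
$B_{jk}=A_{jk}\frac{d}{dt}\log(u_j-u_k)$ for $u_j\ne u_k$. Fix the scaling by
$$
u_1-u_3=\frac1{u_1-u_4}=\frac{\sqrt t+1}{\sqrt t-1}.
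$$
The logarithmic derivatives of $u_1-u_3$ and $u_3-u_4$ are then
$$
\beta=-\frac1{\sqrt t\,(t-1)},\qquad\gamma=-\frac{t+1}{2t(t-1)}.
$$
Put $A_{34}=iS$ and
$$
L_\pm=A_{13}-A_{24}\pm i(A_{23}+A_{14}),\qquad
R_\pm=A_{13}+A_{24}\pm i(A_{23}-A_{14}).
$$
The equations become
\begin{gather*}
\dot L_\pm=\pm\bigl(\gamma SL_\pm-\beta(S+\varrho)R_\pm\bigr),\qquad
\dot R_\pm=\mp\bigl(\gamma SR_\pm-\beta(S-\varrho)L_\pm\bigr),\\
\dot S=\frac\beta2(L_+R_--L_-R_+).
\end{gather*}
The first integrals are $\theta_\infty^2=(S+\varrho)^2-L_+L_-$ and
$\theta_0^2=(S-\varrho)^2-R_+R_-$. The functions $S$ and $y=R_+/L_+$ are
birational coordinates on the quotient by $\bT$. They satisfy
$\dot y=y\,\rd_Sh$ and $\dot S=-y\,\rd_yh$, where
$$
h=\frac\beta2\Bigl\{y\bigl((S+\varrho)^2-\theta_\infty^2\bigr)
+\frac1y\bigl((S-\varrho)^2-\theta_0^2\bigr)\Bigr\}-\gamma S^2 .
$$
Put $q=\sqrt t\,y$ and $S=\varrho+\theta_0-2qp$. The Hamiltonian for $(q,p)$
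is $H=-\frac12\bigl(h+\frac{S}{2t}\bigr)$, that is,
$$
4t(t-1)H=q\bigl((S+\varrho)^2-\theta_\infty^2\bigr)
+\frac tq\bigl((S-\varrho)^2-\theta_0^2\bigr)-(t+1)S^2-(t-1)S .
$$
On expanding, we get \eqref{PVI} up to a function of $t$, with
$\theta_1=\theta_t=\varrho+\frac12$. This completes the proof of
Theorem \ref{main}.

\section{Reductions of higher order}\label{sec:high}

The formulae of Sect.\ref{sec:class} apply in every order. We continue to
assume $\dim V\ge2$.

\begin{thm}
For each $d$, only finitely many affine Lie algebras have a similarity
reduction of order $d$, and the degrees of the flows involved are bounded.
\end{thm}

\begin{proof}
For a given algebra, the inequality $d\ge2\nu-2\ell$ bounds the top degree
$\nu$. If $p\ge2$, then $\ell\le d$ by Lemma \ref{rec}. So let $p=1$ and let
$\g$ be classical. The expressions for $d_0$ in (i)--(iii) and the inequality
\eqref{f} bound $N$ in terms of $d_0\le d$, unless $a=1$ in one of
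(i)--(iii). In that case $s=1$ and $r$ divides $m$. Hence some $Q_j$ is
nonzero, and its factor lies in the block of size $b$. Now $2\ell_j\le d$
bounds $b$. This bounds $\deg Q_j$ from below, and $\deg Q_j<n_j/m\le2/m$
then bounds $m$. So $N=n+b$ is bounded.
\end{proof}

In untwisted type $A$ we record the leading term of $Q$ by the symbol
$[\nu;a_1,\dots,a_s;b]$.

\begin{thm}\label{four}
In untwisted type $A$ the order is four exactly in the following cases.
\begin{enumerate}
\item All $Q_j$ vanish, and the symbol is one of
$[\frac52;1;0]$, $[3;1;1]$, $[2;1;2]$, $[\frac23;1;1]$, $[\frac25;1;0]$,
$[1;1,1;2]$, $[\frac12;1,1;1]$, $[\frac13;1,1;0]$.
\item The symbol is $[1;2;2]$, $[\frac12;2;1]$ or $[\frac13;2;0]$, and exactly
one $Q_j$ is nonzero.
\item The symbol is $[1;1;3]$ with $\deg Q_j=\frac13$ or $\frac12$, or it is
$[\frac12;1;3]$ with $\deg Q_j=\frac13$.
\end{enumerate}
\end{thm}

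\begin{proof}
We have $d_0=p\Delta+(p-1)\bigl((m+1)a+2b-2\bigr)$. For $p\ge2$ the cases with
$d_0<4$ are rows 1--3, which have no factors. The solutions of $d_0=4$ are
the first five symbols of item 1.

Let $p=1$. If all $Q_j$ vanish, then $s\ge2$ and $\Delta=4$. So
$(a_i)=(1,1)$ and $m+b=3$, which gives the other three symbols of item 1.
Otherwise we use Lemma \ref{rec} together with $\deg Q_j<1$. A factor
$\fsl_2$ with $Q_j\ne0$ contributes $2$. A factor $\fsl_3$ contributes $4$ if
$\deg Q_j$ is $1/3$ or $1/2$. Every other nonzero $Q_j$ contributes more. If
$\Delta=2$ we therefore need a factor $\fsl_2$, which means $s=1$, $a=2$ and
$m+b=3$. This is item 2. If $\Delta=0$ there is only one factor, so it must
be $\fsl_3$. This is item 3.
\end{proof}

\noindent\textbf{Remark.}
K. Fuji and T. Suzuki \cite{FS2} considered the classes $(n,\dots,n)$ and
$(n,\dots,n,1)$, with flows of non-integral degree. They listed fourth
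order systems for $(5)$, $(6)$, $(3,1)$, $(4,1)$, $(2,2,1)$ and $(3,3)$, and
conjectured that no others arise. Theorem \ref{four} shows that in their
setting there is exactly one further case, $[\frac52;1;0]$. It is the
familiar reduction of the fifth order modified KdV flow.

\section{Discussion}

The reduction of the modified Yajima-Oikawa equation to $P_{\rm V}$ belongs
to a list of fourteen. Neither $P_{\rm I}$ nor $P_{\rm III}$ appears in the
table. The classification concerns generic parameters and flows of
positive degree. At special parameters a system of higher order can have
two-dimensional invariant subvarieties, and we have not classified these.
Negative flows and reductions by the string equation are also outside its
scope.

Lemma \ref{rec} makes the classification in any fixed order a finite
problem. It would be interesting to carry it out in order four for all
affine types, and to identify the resulting Hamiltonians, including those
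of the additional cases in Theorem \ref{four}.

\end{document}
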